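\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\rb}{\bar r}
\newcommand{\pb}{\bar p}
\newcommand{\Ot}{\widetilde O}

\title{Entry-Proof Pricing of Multiple Assets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With one asset and nonexclusive trade, Glosten's limit order book breaks even and leaves no room for profitable entry. We show that this result does not extend to several assets. With two assets and three trader types, every tariff that covers its costs invites entry. With any number of assets above one, no convex tariff covers its costs and deters entry, for an open and dense set of type distributions. The same is true in the standard CARA-normal model with sufficiently many independent assets. We also identify a case in which the result survives. If types are spherically symmetric and adverse selection is strong enough, there is a unique such convex tariff, and it prices the total risk of an order at its upper-tail expectation.
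\end{abstract}

\section{Introduction}

In most financial markets, a liquidity supplier cannot prevent an informed customer from also trading elsewhere. The competitive benchmark for such markets is the limit order book of Glosten (1994), in which each marginal share is priced at its expected value conditional on being traded. This schedule breaks even, and no dealer can profit by offering further trades alongside it. Attar, Mariotti, and Salani\'e (2021) show that these two requirements single out one allocation. Its existence is a central attraction of the theory, because under exclusive contracting the corresponding requirements can be incompatible (Rothschild and Stiglitz, 1976).

These results concern a single asset. Traders, however, hold portfolios, and dealers can quote prices for baskets. Private information is then multidimensional, and types cannot be ranked by their eagerness to trade. Is there still a tariff that covers its costs and deters entry? To our knowledge, this question has been open even for quadratic preferences and independent normal shocks.

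We answer it in the negative. We keep the preferences and the linear adverse selection of the standard model and change only the number of assets. The analysis has three parts.

First, we give an economy with two assets and three types in which every tariff, convex or not, either loses money or invites entry (Proposition~\ref{prop:three}). An entrant needs at most three contracts. For convex tariffs, we deduce that non-existence holds on an open and dense set of type distributions whenever there are at least two assets (Proposition~\ref{prop:generic}).

Second, we find conditions under which the one-asset theory carries over. When types are spherically symmetric, the length of the type vector is a scalar index of the trader's demand, and Glosten's formula can be applied to that index. If adverse selection is strong enough, the resulting tariff deters every entrant, and it is the only convex tariff that does so while covering its costs (Proposition~\ref{prop:index}).

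Third, we study the CARA-normal model with independent and identical assets. For every fixed degree of adverse selection, no convex tariff covers its costs and deters entry once the number of assets is large (Proposition~\ref{prop:normal}). We impose no symmetry on the tariff. Instead, we show that any candidate must be close to a linear function of the same scalar index, and we construct an entrant who exploits this linearity.

\paragraph{Related Literature}
The one-good allocation goes back to Jaynes (1978), Hellwig (1988), and Glosten (1994). The closest work is by Attar, Mariotti, and Salani\'e (2020, 2021), surveyed in Attar, Mariotti, and Salani\'e (2022). Under single crossing, they prove existence and uniqueness for two types with arbitrary tariffs and for many types with convex tariffs. We use their solution concept, and the first half of the proof of Proposition~\ref{prop:three} adapts their two-type argument. Recent work on tail-expectation pricing, such as \c{C}etin and Lin (2026), also has one asset. Curry, Fan, and Parkes (2024) allow several assets and show that bundling can be optimal, but their market maker is a monopolist.

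A separate literature studies games among finitely many liquidity suppliers (Biais, Martimort, and Rochet, 2000). Pure-strategy equilibria of these games can fail to exist with one asset (Back and Baruch, 2013; Attar, Mariotti, and Salani\'e, 2019), although an entry-proof tariff exists. In our results, the entry-proof tariff itself is missing.

Methodologically, Proposition~\ref{prop:index} uses the integration along rays of Armstrong (1996). The entrant in Proposition~\ref{prop:normal} sells spending budgets for a fixed fee, a format used in the cost-based tariffs of Armstrong (1996) and the maximum-spend mechanisms of Bergemann, Bonatti, and Smolin (2025). She screens with a wasteful instrument, as in Yang (2025), and we select that instrument by the random-coding method of Shannon (1959).

\section{Model}\label{sec:model}

\subsection{Trading Environment}

There are $d$ assets. A trader privately knows his type $\theta\in\reals^d$, which is drawn from a distribution $F$ with a finite second moment. If he buys the portfolio $q\in\reals^d$ and pays $t$ in total, his payoff is
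\[
\theta\cdot q-\half|q|^2-t.
\]
Equivalently, he minimizes the \emph{loss} $\half|\theta-q|^2+t$. A risk-neutral seller who supplies $x$ to type $\theta$ for a payment $t$ earns $t-a\,\theta\cdot x$. The parameter $a\in(0,1)$ measures adverse selection and is fixed throughout.

The leading case is the \emph{normal model}, $\theta\sim N(0,I_d)$. It describes a trader with constant absolute risk aversion equal to one, who observes a signal $s\sim N(0,aI_d)$ and an independent inventory $\iota\sim N(0,(1-a)I_d)$. The assets pay $s$ plus independent standard normal noise. Then $\theta=s-\iota$ and $\E[s\mid\theta]=a\theta$.

\paragraph{Notation}
We write $|\cdot|$ for the Euclidean norm, $R\triangleq|\theta|$ for the length of the type, and $e\triangleq\theta/R$ for its direction. Proofs are collected in Appendix~\ref{app:proofs}.

\subsection{Tariffs and Entry}

A \emph{tariff} is a function $T:\reals^d\to\reals\cup\{+\infty\}$ with $T(0)\le0$ such that the minimum
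\[
M(y)\triangleq\min_q\ \half|y-q|^2+T(q)
\]
is attained for every $y$. We call $M$ its \emph{loss function}. A \emph{book} is a convex and lower semicontinuous tariff. This class includes separate limit order books for each asset as well as books with limit orders on baskets.

An entrant offers a \emph{menu}, which is a compact set of contracts $(x,t)\in\reals^d\times\reals$ containing the null contract $(0,0)$. The trader selects one contract and may also trade on the tariff. He therefore minimizes $M(\theta-x)+t$ over the menu. Let $\pi(\theta)$ be the \emph{lowest} value of $t-a\theta\cdot x$ among his optimal contracts, so that ties are broken against the entrant.

\begin{definition}[Sustainable Tariff]
A tariff is \emph{budget-feasible} if, absent entry, $\E[T(q(\theta))-a\theta\cdot q(\theta)]\ge0$ for some optimal trades $q(\theta)$. It is \emph{entry-proof} if $\E[\pi(\theta)]\le0$ for every menu. It is \emph{sustainable} if it has both properties.
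\end{definition}

It is convenient to describe books by their loss functions.

\begin{lemma}[Books]\label{lem:books}\strut
\begin{enumerate}
\item A function $M$ is the loss function of a book if and only if it is convex, its gradient is $1$-Lipschitz, and $M(y)\le\half|y|^2$ for all $y$. The book is determined by $M$. Type $\theta$ faces the marginal prices $p=\nabla M(\theta)$ and buys $\theta-p$. The book's expected profit is
\begin{equation}\label{eq:profit}
\Pi(M,F)\triangleq\E\big[M(\theta)-\half|p-a\theta|^2-(a-\half a^2)R^2\big].
\end{equation}
\item If a book is entry-proof, then
\begin{equation}\label{eq:tail}
\E\big[(aR-k)\one\{|p|>k\}\big]\ge0\quad\text{for all }k\ge0.
\end{equation}
\item If a book is entry-proof and $F$ has finite support, then $\Pi(M,F)\le0$.
\end{enumerate}
\end{lemma}

Inequality \eqref{eq:tail} is the scalar counterpart of Glosten's upper-tail condition. It comes from an entrant who offers a small amount of every unit-length portfolio at the common price $k$.

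\section{Entry by Mixed Bundling}\label{sec:bundling}

Let $d\ge2$ and $b\triangleq(7+a)/(1-a)$. Let $F^*$ assign probability $1/3$ to each of the types
\[
\theta_0=(b,b),\qquad\theta_1=(b+3,b),\qquad\theta_2=(b,b+3),
\]
with any further coordinates equal to zero. There is one low type, and each of the other types has a higher value for one asset.

\begin{proposition}[Three Types]\label{prop:three}
Under $F^*$, no tariff is sustainable. Every budget-feasible tariff admits a profitable menu with at most three non-null contracts, each with nonnegative quantities and a strictly positive payment.
\end{proposition}

To see the logic, take $a=1/2$. The types are $(15,15)$, $(18,15)$, and $(15,18)$, and the average cost of each asset is $8$. Single-contract entry forces the market to sell $(7,7)$ to the low type at this pooled price, and to sell each high type an additional portfolio at his own cost. An entrant now offers the bundle $(7,7)$ at a small discount from the pooled price. She also offers three units of either asset alone, at a slightly larger discount.

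A high type buys three units of his favored asset and then goes to the market as a low type. The low type takes the bundle. Buying one asset alone would tilt his remaining demand toward the other, and the market cannot serve such a demand cheaply without inviting another entrant. The entrant thus sells fourteen units to the low type and only three to each high type. With one asset and a convex tariff, single crossing prevents an entrant from selling less to higher types.

The example is robust, and a copy of it can be placed in any economy. Endow the distributions with finite second moments with the quadratic Wasserstein distance $W_2$.

\begin{proposition}[Generic Non-Existence]\label{prop:generic}
For every $d\ge2$, the set of distributions under which no book is sustainable is open and dense.
\end{proposition}

Openness implies that non-existence persists when $F^*$ is replaced by a nearby smooth and positive density. Density is proved by adding rare traders with large demands, so it says nothing about any particular distribution. We turn next to the symmetric distributions used in applications.

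\section{Index Books}\label{sec:index}

\begin{assumption}[Spherical Types]\label{ass:spherical}
The direction $e$ is uniform on the unit sphere and independent of $R$. The density $f$ of $R$ is strictly positive, continuously differentiable, and log-concave on $(0,\infty)$.
\end{assumption}

If a tariff depends only on $|q|$, each type trades in his own direction. He then behaves like a one-asset trader of type $R$ whose unit cost is $aR$. Glosten's marginal price for this problem is
\[
P(r)\triangleq a\,\E[R\mid R\ge r].
\]
Under Assumption~\ref{ass:spherical} we have $0<P'\le a$, so there is a unique $r_0>0$ with $P(r_0)=r_0$.

\begin{definition}[Index Book]
The index book is $T(q)=\tau(|q|)$, where $\tau(0)=0$ and $\tau'(r-P(r))=P(r)$ for $r\ge r_0$.
\end{definition}

Under the index book, types with $R\le r_0$ do not trade, and the others buy $(R-P(R))e$. The one-asset theory does not imply that this book is entry-proof, because an entrant can sell portfolios that are not aligned with the trader's type. Nor does it rule out asymmetric books. One condition takes care of both issues.

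\begin{proposition}[Index Book]\label{prop:index}
Suppose that Assumption~\ref{ass:spherical} holds and $f$ is strictly decreasing on $[r_0,\infty)$. Then the index book is sustainable, and it is the only sustainable book.
\end{proposition}

The condition says that the modal value of the index lies in the no-trade region. It holds when adverse selection is strong.

\begin{corollary}[Strong Adverse Selection]\label{cor:normal}
In the normal model, the index book is the unique sustainable book if
\[
a\ \ge\ a_d\triangleq\frac{\sqrt{d-1}}{\E[R\mid R\ge\sqrt{d-1}]}.
\]
\end{corollary}

Since $a_1=0$, the condition always holds with one asset. With two assets, $a_2\approx0.604$. Small orders cost approximately $r_0|q|$, which is not additive across assets. Hence, for $d\ge2$ and $a\ge a_d$, a sustainable book exists, but no system of separate books is sustainable.

\section{Many Independent Assets}\label{sec:normal}

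The threshold $a_d$ tends to one as $d$ grows. For fixed $a$, Corollary~\ref{cor:normal} therefore covers only a bounded number of assets. Our main result shows that some such bound is necessary.

\begin{proposition}[Many Assets]\label{prop:normal}
For every $a\in(0,1)$ there is $d_0(a)$ such that, in the normal model with $d\ge d_0(a)$ assets, no book is sustainable.
\end{proposition}

The index $R$ is close to $\sqrt d$ and has fluctuations of order one. We show that budget feasibility and \eqref{eq:tail} force a book to price almost all of a typical order at nearly the pooled rate $a\E[R]$. A trader is then nearly indifferent about how to split his order between the book and an entrant who charges that rate. Weak incentives can move large quantities.

The entrant offers a large and a small spending budget. A trader who takes the small budget must also accept one portfolio from a fixed list of random portfolios. These are nearly orthogonal to his type, and one of squared length $S$ raises his index from $R$ to about $R+S/(2R)$. This burden decreases in $R$. High types, who are expensive to serve, are therefore more likely to choose the small budget.

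The difficulty is that this incentive is only of order $S/\sqrt d$. Asymmetries in the book and luck in the list could both dilute it. We deal with the first by defining the budgets through the book's own loss function, and with the second by making the list long. The gain from selection is then of order $(\log d)^5$, while the cost of the distortion is of order $(\log d)^4$.

\section{Conclusion}

The existence of an entry-proof tariff under nonexclusive trade depends on there being a single asset. With several assets, an entrant can use the composition of trades to sell less to more expensive customers, leaving the market to serve the rest of their demand. Strong adverse selection and symmetry block this strategy, and the sustainable book then prices portfolio risk.

Some questions remain. First, we do not locate the exact boundary of existence in the normal model. Our argument requires a very large $d_0(a)$, and the case of few assets with $a<a_d$ is unresolved. Second, Proposition~\ref{prop:three} covers all tariffs, whereas Propositions~\ref{prop:generic} and~\ref{prop:normal} and the uniqueness in Proposition~\ref{prop:index} concern convex ones. Third, our entrants use indivisible contracts. It would be useful to know whether existence is restored when entrants must post books themselves.

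\appendix
\section{Proofs and Derivations}\label{app:proofs}

\paragraph{Proof of Lemma~\ref{lem:books}}
\emph{Part 1.} We use standard facts about Moreau envelopes (Moreau, 1965). For a book, the convex conjugates satisfy $M^*=T^*+\half|\cdot|^2$, and the unique optimal trade is $q=\theta-p$, where $p=\nabla M(\theta)\in\partial T(q)$. A finite convex function $M$ has a $1$-Lipschitz gradient if and only if $M^*-\half|\cdot|^2$ is convex. Moreover, $T(0)\le0$ is equivalent to $T^*\ge0$, and hence to $M\le\half|\cdot|^2$. Substituting $T(q)=M(\theta)-\half|p|^2$ gives \eqref{eq:profit}.

\emph{Part 2.} Suppose first that $\Prob(|p|=k)=0$, and offer the contracts $(su,sk)$ for all unit vectors $u$. For small $s>0$, a type with $|p|<k$ strictly prefers the null contract, and a type with $|p|>k$ strictly prefers some other contract. In the latter case $\pi/s\ge k-aR$, and in all cases $\pi/s\ge-aR$. Fatou's lemma as $s\downarrow0$ gives \eqref{eq:tail}. The remaining values of $k$ follow by taking limits from above.

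\emph{Part 3.} Let $p^1,\dots,p^m$ be the distinct values of $p$, and let $\bar q^i\triangleq\E[q\mid p=p^i]$. The maximizers of $p^i\cdot q-T(q)$ form a convex set on which $T$ is affine. Thus $\bar q^i$ is a maximizer, $T(\bar q^i)=\E[T(q)\mid p=p^i]$, and $p^i\cdot\bar q^i-T(\bar q^i)\ge0$. For $\varepsilon>0$, set
\[
x^i=\bar q^i+\varepsilon p^i,\qquad t^i=T(\bar q^i)+\half\varepsilon|p^i|^2-\varepsilon.
\]
Then $p^i\cdot x^i-t^i$ is strictly positive and exceeds $p^i\cdot x^j-t^j$ by at least $\half\varepsilon|p^i-p^j|^2$. For small $s>0$, types facing $p^i$ therefore strictly prefer $(sx^i,st^i)$ in the menu of these scaled contracts. The entrant's profit divided by $s$ is
\[
\Pi(M,F)+a\E[\theta\cdot(q-\bar q)]+O(\varepsilon)=\Pi(M,F)+a\E|q-\bar q|^2+O(\varepsilon),
\]
where $\bar q\triangleq\E[q\mid p]$ and we used $\theta=p+q$. Let $\varepsilon\downarrow0$.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:three}}
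Let $\bar v\triangleq a\E[\theta]$, $u_i\triangleq\theta_i-\theta_0$, $w_i\triangleq a\theta_i-\bar v$, and $z\triangleq\theta_0-\bar v$. Then
\[
z=(7,7),\quad u_1=(3,0),\quad u_2=(0,3),\quad w_0=-a(1,1),\quad w_1=a(2,-1),\quad w_2=a(-1,2).
\]
Fix a budget-feasible tariff. Measure payments net of the pooled price, $s=t-\bar v\cdot x$, and define
\[
N(y)\triangleq M(y)-\bar v\cdot y+\half|\bar v|^2=\min_q\ \half|y-\bar v-q|^2+T(q)-\bar v\cdot q.
\]
Type $i$ ranks contracts by $N(\theta_i-x)+s$, and the entrant earns $s-w_i\cdot x$ from him. Note that $N(\theta_0-z)=N(\bar v)\le0$.

\textbf{Single contracts.} Let $c_i(x)$ be the largest average of $w_j\cdot x$ over the sets of types that contain $i$. Since $w_0+w_1+w_2=0$, we have $c_i(x)\ge0$. We may assume that, for all $i$ and all nonzero $x\in\reals_+^2$,
\begin{equation}\label{eq:single}
N(\theta_i)\le N(\theta_i-x)+c_i(x).
\end{equation}
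Otherwise, type $i$ strictly accepts $x$ at a net payment slightly above $c_i(x)$. This contract has $t>0$ and is profitable whoever else accepts it.

If $w_1\cdot x\ge0$ and $w_2\cdot x\ge0$, then $c_0(x)=0$. Taking $x=z$ gives $N(\theta_0)\le0$. Next take $x=u_1-w_1=(3-2a,a)$. Here $w_1\cdot x=a(6-5a)$ exceeds both $w_2\cdot x=a(4a-3)$ and $w_0\cdot x<0$, so $c_1(x)=6a-5a^2$. The same holds for type $2$ by symmetry.

Let $q_i$ be optimal trades with nonnegative expected profit, and put $y_i\triangleq\theta_i-\bar v-q_i$. Using $q_0$ in the definition of $N$ gives $N(\theta_0+w_j)\le N(\theta_0)+y_0\cdot w_j+\half|w_j|^2$. Hence \eqref{eq:single} yields
\begin{equation}\label{eq:high}
N(\theta_j)\le N(\theta_0)+y_0\cdot w_j+\omega\quad(j=1,2),\qquad\omega\triangleq6a-\tfrac52a^2.
\end{equation}
The tariff earns $N(\theta_i)-\half|y_i|^2-w_i\cdot(z+u_i-y_i)$ from type $i$. Summing over types and using \eqref{eq:high},
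\[
0\le N(\theta_0)-\half|y_0|^2+w_0\cdot y_0+\sum_{j=1,2}\Big(N(\theta_j)-\omega-\half|y_j-w_j|^2\Big)\le3N(\theta_0)-\half|y_0|^2.
\]
Since $N(\theta_0)\le0$, it follows that $N(\theta_0)=0$, $y_0=0$, and $N(\theta_1)=N(\theta_2)=\omega$.

We apply \eqref{eq:single} twice more, for $j=1,2$. For type $0$ and $x=z-u_j$, the numbers $w_1\cdot x$ and $w_2\cdot x$ are $a$ and $10a$ in some order, so $c_0(x)=0$. For type $3-j$ and $x=(3,3)$, we have $c_{3-j}(x)=3a$. Therefore
\begin{equation}\label{eq:offpath}
N(\theta_j-z)\ge0,\qquad N(\theta_0-u_j)\ge\omega-3a>a/2.
\end{equation}

\textbf{Mixed bundling.} Offer $z$ at the net payment $-a/4$, and each of $u_1$ and $u_2$ at the net payment $-a/2$. The gross payments are strictly positive because $\bar v=\frac{8a}{1-a}(1,1)$.

By \eqref{eq:offpath}, type $0$ has a strictly negative net loss from $z$, zero from the null contract, and a strictly positive net loss from $u_1$ or $u_2$. He chooses $z$, and the entrant earns $14a-a/4$. Type $j\in\{1,2\}$ has a net loss of $-a/2$ from $u_j$, at least $-a/4$ from $z$, and $\omega>0$ from the null contract. He chooses $u_1$ or $u_2$, and the entrant earns at least $-6a-a/2$. Her expected profit is at least $a/4>0$.\hfill$\square$

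\paragraph{Proof of Proposition~\ref{prop:generic}}
We begin with two observations. First, consider a budget-feasible book, and suppose that $\E R^2\le s^2$. By \eqref{eq:profit} and $M\le\half|\cdot|^2$, we have $\E M(\theta)\ge0$ and $\E|p-a\theta|^2\le(1-a)^2s^2$. Since $\nabla M$ is $1$-Lipschitz, it follows that $|\nabla M(0)|\le2s$ and $-3s^2\le M(0)\le0$. By the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:books}, any sequence of such loss functions has a subsequence that converges locally uniformly, together with its gradients, to the loss function of a book.

Second, fix a menu. Limits of optimal contracts are optimal, so $\pi$ is jointly lower semicontinuous in $(\theta,M)$. Also $|\pi|\le C(1+R)$, where $C$ depends only on the menu.

\textbf{Openness.} Let $F_n\to F$ in $W_2$, and let $M_n$ be sustainable under $F_n$. Along a subsequence, $M_n\to M$, and the types can be coupled to converge almost surely and in $L^2$. Uniform integrability gives $\Pi(M,F)=\lim\Pi(M_n,F_n)\ge0$. Fatou's lemma gives $\E\pi\le0$ for each menu. Thus the set $\mathcal E$ of distributions with a sustainable book is closed.

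\textbf{Density.} Suppose that $\mathcal E$ has an interior point $F$. We may take $F$ to have finite support. Let $F^*_n$ be the law of $n\theta$ for $\theta\sim F^*$, and set
\[
F_n\triangleq(1-\varepsilon/n^2)F+(\varepsilon/n^2)F^*_n.
\]
Then $W_2(F_n,F)^2\le C\varepsilon$ for all $n$. Fix $\varepsilon>0$ small enough that every $F_n$ has a sustainable book $M_n$. Define $\widetilde M_n(y)\triangleq n^{-2}M_n(ny)$, which is also the loss function of a book. Since $M_n(0)$ and $\nabla M_n(0)$ are bounded, we may assume that $M_n\to M$ and $\widetilde M_n\to\widetilde M$, with $\widetilde M(0)=0$ and $\nabla\widetilde M(0)=0$. In particular, $\widetilde M\ge0$.

The added types contribute $O(1/n)$ to the profit of any fixed menu. Hence $M$ is entry-proof under $F$, and $\Pi(M,F)\le0$ by Lemma~\ref{lem:books}. Taking limits in
\[
0\le\Pi(M_n,F_n)=(1-\varepsilon/n^2)\,\Pi(M_n,F)+\varepsilon\,\Pi(\widetilde M_n,F^*)
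\]
shows that $\widetilde M$ is budget-feasible under $F^*$.

Take the finite menu that Proposition~\ref{prop:three} provides against $\widetilde M$, and let $\pi^*>0$ be its profit. Against $M_n$, replace each of its contracts $(x,t)$ by $(nx,n^2t)$. For each $\theta$ in the support of $F$ and each non-null contract,
\[
n^{-2}\big(M_n(\theta-nx)+n^2t-M_n(\theta)\big)\to\widetilde M(-x)+t>0,
\]
so these types eventually choose the null contract. An added type $n\theta$ chooses as type $\theta$ would under $\widetilde M_n$, and the profit from him is multiplied by $n^2$. The limit inferior of the entrant's profit is thus at least $\varepsilon\pi^*>0$, a contradiction.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:index}}
Let $\lambda(r)\triangleq\Prob(R>r)/f(r)$, so that $\lambda'=-1-\lambda f'/f$. Log-concavity implies that $\lambda$ is nonincreasing. Hence $f'/f\ge-1/\lambda$ and $\E[R-r\mid R\ge r]=\E[\lambda(R)\mid R\ge r]\le\lambda(r)$. Differentiating $P$, we obtain
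\begin{equation}\label{eq:P}
P(r)=ar+\lambda(r)P'(r),\qquad0<P'(r)\le a.
\end{equation}
Since $f$ is strictly decreasing on $[r_0,\infty)$, the function $r+\lambda(r)$ is strictly increasing there.

The index book has the loss function $M(y)=m(|y|)$, where $m(0)=0$ and $m'(r)=\min\{r,P(r)\}$. It breaks even, because its profit is
\[
\int_{r_0}^\infty\E\big[(P(r)-aR)\one\{R>r\}\big](1-P'(r))\,dr=0.
\]

\textbf{Two auxiliary facts.} Define $\Lambda(r)\triangleq(1-a)r$ for $r<r_0$ and $\Lambda(r)\triangleq\lambda(r)$ for $r\ge r_0$. The first fact is that every locally Lipschitz $W\ge0$ on $[0,\infty)$ with a polynomially bounded derivative satisfies
\begin{equation}\label{eq:weight}
\E[\Lambda(R)W'(R)]\le\E[W(R)],\quad\text{with equality if $W=0$ on $[0,r_0]$.}
\end{equation}
Integrating by parts, the right side minus the left side is the integral of $W$ against the measure $f\,dr+d(\Lambda f)$. This measure vanishes above $r_0$. For $r\le r_0$, \eqref{eq:P} gives $(1-a)r\le P(r)-ar\le\lambda(r)$. Thus its atom at $r_0$ is nonnegative, and so is its density $f\,[2-a+(1-a)rf'/f]$ below $r_0$.

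The second fact is that, for each $r>0$, the function
\[
G_r(\rho)\triangleq ar\rho-m(\rho)+\Lambda(r)m'(\rho),\qquad\rho\ge0,
\]
is uniquely maximized at $\rho=r$. We check that $G_r'(\rho)$ has the sign of $r-\rho$ for $\rho\ne r_0$.
\begin{itemize}
\item If $r,\rho<r_0$, then $G_r'(\rho)=r-\rho$.
\item If $r<r_0<\rho$, then $G_r'(\rho)\le r-P(\rho)<0$.
\item If $\rho<r_0\le r$, then $G_r'(\rho)=ar+\lambda(r)-\rho\ge P(r)-\rho>0$.
\item If $r\ge r_0$ and $\rho>r_0$, then \eqref{eq:P} gives
\[
G_r'(\rho)=(a-P'(\rho))(r-\rho)+P'(\rho)\big(r+\lambda(r)-\rho-\lambda(\rho)\big).
\]
\end{itemize}

\textbf{Entry-proofness.} Fix a menu and a direction $e$. Let $W(r)\ge0$ be the reduction in loss that type $re$ obtains from the menu. The function $W$ is locally Lipschitz, and its derivative grows at most linearly. At a point of differentiability, take any optimal contract $(x,t)$. Write $\rho=|re-x|$ and $e\cdot(re-x)=\rho\chi$ with $\chi\in[-1,1]$. The envelope theorem gives $W'(r)=m'(r)-m'(\rho)\chi$, and $t=m(r)-m(\rho)-W(r)$. Therefore
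\begin{align*}
t-ar\,e\cdot x&=\Lambda(r)W'(r)-W(r)+G_r(\rho)-G_r(r)-(1-\chi)\big(ar\rho+\Lambda(r)m'(\rho)\big)\\
&\le\Lambda(r)W'(r)-W(r).
\end{align*}
By \eqref{eq:weight}, the entrant's expected profit is nonpositive on every ray.

\textbf{Uniqueness.} Let $\widetilde M$ be the loss function of any sustainable book. Put $p=\nabla\widetilde M(\theta)$, and define $\rho$ by $m'(\rho)=|p|$. Since $m'(\rho)\ge a\rho$, all the expectations below are finite. Apply \eqref{eq:weight} on each ray to $W(r)=\half r^2-\widetilde M(re)$. With $c(r)\triangleq(\half-a)r^2-r\Lambda(r)$, this gives
\[
\Pi(\widetilde M,F)\le\E\big[c(R)+(aR+\Lambda(R))\,p\cdot e-\half|p|^2\big].
\]
Next, set $k=m'(s)$ in \eqref{eq:tail} and integrate against $(1-m''(s))\,ds$:
\[
0\le\E\big[aR(\rho-|p|)-m(\rho)+\half|p|^2\big].
\]
Adding these inequalities,
\[
\Pi(\widetilde M,F)\le\E\big[c(R)+G_R(\rho)-(aR+\Lambda(R))(|p|-p\cdot e)\big].
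\]
For the index book both inequalities are equalities, $\rho=R$, and profit is zero. Hence $\E[c(R)+G_R(R)]=0$. Since $\Pi(\widetilde M,F)\ge0$, the second auxiliary fact forces $\Pi(\widetilde M,F)=0$ and, almost surely, $\rho=R$ and $p=|p|e$. The gradients of $\widetilde M$ and $M$ then agree everywhere, by continuity and full support. The two functions differ by a constant, which is zero because both books break even.\hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:normal}}
The density of $R$ is proportional to $r^{d-1}\exp(-r^2/2)$. It is log-concave and strictly decreasing beyond $\sqrt{d-1}$. Finally, $r_0\ge\sqrt{d-1}$ if and only if $P(\sqrt{d-1})\ge\sqrt{d-1}$, that is, $a\ge a_d$.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:normal}}
Let $d$ be large and suppose that $M$ is the loss function of a sustainable book. Define
\[
L\triangleq\log d,\qquad\rb\triangleq\E R,\qquad\pb\triangleq a\rb,\qquad\ell\triangleq\rb-\pb,\qquad\mu(r)\triangleq\pb r-\half\pb^2.
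\]
The constants $C$, which may change from line to line, and those in $O(\cdot)$ depend only on $a$. We write $\Ot(x)$ for a quantity bounded in absolute value by $x$ times a fixed power of $L$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(d^{-10})$.

Recall that $d-1\le\rb^2\le d$ and that $R-\rb$ converges in law to $N(0,1/2)$. We also use the following standard facts.
\begin{itemize}
\item[(F1)] If $g$ is $1$-Lipschitz, then $\Prob(g(\theta)-\E g>s)\le\exp(-s^2/2)$ for $s\ge0$, and $\operatorname{Var}g(\theta)\le1$ (Ledoux, 2001). In particular, $|R-\rb|\le C\sqrt L$ w.o.p.
\item[(F2)] If a set of directions has probability at least $1/(4d)$, then w.o.p.\ $e$ lies within distance $C\sqrt{L/d}$ of it. This is concentration on the sphere (Ledoux, 2001).
\item[(F3)] If $g$ is integrable and continuously differentiable, then $\E\exp(g(\theta)-\E g)\le\E\exp(\frac{\pi^2}{8}|\nabla g(\theta)|^2)$ (Pisier, 1986).
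\item[(F4)] The maximum of $n$ independent standard normal variables has variance $O(1/\log n)$ (Chatterjee, 2014).
\end{itemize}

\textbf{Step 1: the loss of a typical type.} Let $k\triangleq\pb+d^{-1/2}$. By \eqref{eq:tail} and the Cauchy--Schwarz inequality,
\[
d^{-1/2}=\E[k-aR]\le\E\big[(k-aR)\one\{|p|\le k\}\big]\le\sqrt{2\,\Prob(|p|\le k)}.
\]
Thus $\Prob(|p|\le k)\ge1/(2d)$. Convexity and $M(\pb e)\le\half\pb^2=\mu(\pb)$ give
\begin{equation}\label{eq:ray}
M(\theta)\le\mu(R)+(R-\pb)(p\cdot e-\pb).
\end{equation}
Define $N(\theta)\triangleq M(\theta)-\half aR^2-\half a(1-a)d$, so that
\begin{equation}\label{eq:N}
M(\theta)-\mu(R)=N(\theta)+\half a(R-\rb)^2+\half a(1-a)(d-\rb^2).
\end{equation}
If $|p|\le k$ and $\pb\le R\le2\sqrt d$, then \eqref{eq:ray} and \eqref{eq:N} imply $N\le2$. Hence $\Prob(N\le2)\ge1/(4d)$.

The gradient $\nabla N=p-a\theta$ is $1$-Lipschitz. Let $\Delta\triangleq\E N$ and $D\triangleq\E|\nabla N|^2$. By \eqref{eq:profit}, budget feasibility says exactly that $\Delta\ge D/2$. Put $X\triangleq(|\nabla N|-\E|\nabla N|)_+$. Then $|\nabla N|^2\le2D+2X^2$, and $\E\exp(X^2/4)\le2$ by (F1). Applying (F3) to $\pm N/8$,
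\[
\E\exp\big(\pm(N-\Delta)/8\big)\le\E\exp\big(|\nabla N|^2/48\big)\le2\exp(D/24)\le2\exp(\Delta/12).
\]
The minus sign gives $\exp(-1/4)/(4d)\le\E\exp(-N/8)\le2\exp(-\Delta/24)$. Therefore $0\le\Delta\le CL$. Markov's inequality and \eqref{eq:N} now yield
\begin{equation}\label{eq:typical}
|M(\theta)-\mu(R)|\le CL\quad\text{w.o.p.}
\end{equation}

\textbf{Step 2: the loss is nearly linear along typical rays.} Call a direction $e$ \emph{good} if there is a vector $p_e$ such that
\begin{gather}
M(y)\ge p_e\cdot y-\half\pb^2-CL\quad\text{for all }y,\label{eq:good1}\\
|p_e\cdot e-\pb|\le CL/\sqrt d,\qquad|p_e-\pb e|\le C\sqrt L,\label{eq:good2}\\
M(re)\le\mu(r)+CL\quad\text{for }r\in[\pb,\pb+0.9\ell].\label{eq:good3}
\end{gather}
We claim that, for a suitable $C$, the direction $e$ is good w.o.p. Property \eqref{eq:good3} follows from \eqref{eq:typical}, $M(\pb e)\le\mu(\pb)$, and convexity along the ray.

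For the other properties, consider the event that $|p|\le k$, $|R-\rb|\le C\sqrt L$, and the bound in \eqref{eq:typical} holds. It has probability at least $1/(4d)$. On this event, $p_e=p$ satisfies \eqref{eq:good1}, because $M(y)\ge M(\theta)-kR+p\cdot y$. Moreover, \eqref{eq:ray} gives $p\cdot e\ge\pb-CL/\sqrt d$. Together with $|p|\le k$, this implies both parts of \eqref{eq:good2}. The same vector works, with a larger constant, for any direction $e'$ within $C\sqrt{L/d}$ of $e$, since
\[
p\cdot e'=p\cdot e-\half\pb|e'-e|^2+(p-\pb e)\cdot(e'-e)=\pb+O(L/\sqrt d).
\]
The claim follows from (F2).

For good $e$, \eqref{eq:good1}--\eqref{eq:good3} give $M(re)=\mu(r)+O(L)$ on $[\pb,\pb+0.9\ell]$. The slope $s_e(r)\triangleq e\cdot\nabla M(re)$ is nondecreasing, and $\ell$ is of order $\sqrt d$. Hence
\begin{equation}\label{eq:slope}
s_e(r)=\pb+O(L/\sqrt d)\quad\text{for }r\in[\pb+0.1\ell,\pb+0.8\ell].
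\end{equation}

\textbf{Step 3: two budgets of nearly equal value.} Let $h\triangleq\sqrt d/L^3$ and $h'\triangleq2h/(1-a)$. The interval $[\pb+0.4\ell,\pb+0.5\ell]$ contains at least $L^3/C$ disjoint intervals of length $2h'$. By \eqref{eq:slope} and monotonicity, the midpoint $\rho$ of one of them satisfies
\begin{equation}\label{eq:Gamma}
\E\big[\Gamma(e)\one\{e\text{ good}\}\big]=O(L^{-5}),\quad\text{where }\Gamma(e)\triangleq h\big(s_e(\rho+h')-s_e(\rho-h')\big).
\end{equation}
Set $\xi_1\triangleq\rb-\rho$, $\xi_2\triangleq\xi_1-h$, and $\kappa\triangleq\xi_1/\rho$. Then $(1-a)/2\le\kappa\le3/2$, so $h$ and $h/\kappa$ are at most $h'$.

By Step 2 and the intermediate value theorem, there is $\eta=O(L/\sqrt d)$ with the following property. For each good $e$ and $i=1,2$, some $\xi$ with $|\xi-\xi_i|\le\eta$ solves $M(\xi e/\kappa)=\mu(\xi_i/\kappa)$. Define the budget sets and the associated losses
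\[
K_i\triangleq\{x:\ |x|\le\xi_i+\eta,\ M(x/\kappa)\le\mu(\xi_i/\kappa)\},\qquad V_i(y)\triangleq\pb\xi_i+\min_{x\in K_i}M(y-x).
\]
Each $K_i$ is nonempty, compact, and convex. Thus $V_i$ is convex, and its gradient is $1$-Lipschitz because its conjugate is $M^*$ plus a convex function.

Since $\pb\xi_i=\kappa\mu(\xi_i/\kappa)+\half\kappa\pb^2$, convexity of $M$ gives
\begin{equation}\label{eq:Vlow}
V_i(y)\ge(1+\kappa)M\Big(\frac{y}{1+\kappa}\Big)+\half\kappa\pb^2\quad\text{for all }y.
\end{equation}
Let $e$ be good and $|r-\rb|\le0.2\ell$. Using the point $\xi e\in K_i$ found above,
\begin{align}
V_i(re)&\le M((r-\xi)e)+\kappa M(\xi e/\kappa)+\half\kappa\pb^2\notag\\
&=M((r-\xi_i)e)+\kappa M(\xi_ie/\kappa)+\half\kappa\pb^2+O(L^2/d).\label{eq:Vup}
\end{align}
The equality holds because, by \eqref{eq:slope}, the derivative of the first line in $\xi$ is $O(L/\sqrt d)$.

At $r=\rb$, the bound \eqref{eq:Vlow} equals $(1+\kappa)M(\rho e)+\half\kappa\pb^2$ for both $i$. Up to $O(L^2/d)$, the bound \eqref{eq:Vup} equals this value for $i=1$. For $i=2$ it exceeds this value by
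\[
M((\rho+h)e)+\kappa M((\rho-h/\kappa)e)-(1+\kappa)M(\rho e)\le\Gamma(e).
\]
With \eqref{eq:Gamma}, we conclude that
\begin{equation}\label{eq:equal}
\E\big[\,|V_1(\rb e)-V_2(\rb e)|\,\one\{e\text{ good}\}\big]=O(L^{-5}).
\end{equation}

We also need the slopes of $V_i$ near a good ray. By \eqref{eq:good1} and \eqref{eq:Vlow}, the convex function $\Phi(y)\triangleq V_i(y)-p_e\cdot y+\half\pb^2+CL$ is nonnegative for a suitable $C$. By \eqref{eq:good2}, \eqref{eq:good3}, and \eqref{eq:Vup}, $\Phi(re)=O(L)$ for $|r-\rb|\le0.2\ell$. A nonnegative function with a $1$-Lipschitz gradient satisfies $|\nabla\Phi|^2\le2\Phi$, and therefore $\Phi(y+w)\le2\Phi(y)+|w|^2$. Using convexity on lines parallel to $e$, we obtain, for good $e$, $|r-\rb|\le0.1\ell$, and $w\perp e$,
\begin{equation}\label{eq:tube}
|\nabla V_i(re)-\pb e|\le C\sqrt L,\qquad|e\cdot\nabla V_i(re+w)-\pb|\le C(L+|w|^2)/\sqrt d.
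\end{equation}

\textbf{Step 4: a random list of portfolios.} Set
\[
S\triangleq L^4,\qquad\sigma\triangleq\sqrt{S/d},\qquad n\triangleq\lceil\exp(L^{14})\rceil,\qquad\gamma\triangleq\frac{aS}{2\rb}.
\]
Draw $z_1,\dots,z_n$ from $N(0,\sigma^2I_d)$, independently of each other and of $\theta$. Write $z_j=\alpha_je+z_j^\perp$ with $z_j^\perp\perp e$. The $\alpha_j$ are independent $N(0,\sigma^2)$ variables, and they are independent of $(\theta,z_1^\perp,\dots,z_n^\perp)$. Let $J$ be the index of the largest $\alpha_j$. By (F1) and a union bound, w.o.p.
\begin{equation}\label{eq:list}
\alpha_j=\Ot(d^{-1/2})\quad\text{and}\quad|z_j^\perp|^2=S+\Ot(d^{-1/2})\quad\text{for all }j.
\end{equation}
The goal of this step is to approximate $Z\triangleq V_1(\theta)-\min_jV_2(\theta-z_j)$.

Let $H(y)\triangleq V_2(y)-\pb|y|$ and $\zeta_j\triangleq H(\theta-z_j^\perp)-H(\theta)$. For good $e$ and $|y-\rb e|=\Ot(1)$, \eqref{eq:tube} and the Lipschitz property of $\nabla V_2$ give $e\cdot\nabla H(y)=\Ot(d^{-1/2})$ and $|\nabla H(y)|=\Ot(1)$. Put $u_0\triangleq\arctan\sigma$. By \eqref{eq:list}, w.o.p.\ the points $\theta-z_j$, $\theta-z_j^\perp$, and $(\theta-z_j)\cos u_0$ differ by $\Ot(d^{-1/2})$ along $e$ and by $\Ot(1/d)$ orthogonally to $e$. Hence, w.o.p.\ and for all $j$,
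\begin{equation}\label{eq:three}
H(\theta-z_j)-H(\theta)=\zeta_j+\Ot(1/d),\qquad H\big((\theta-z_j)\cos u_0\big)-H(\theta)=\zeta_j+\Ot(1/d).
\end{equation}

We bound $\zeta_j$ by the rotation argument behind (F3). The function $|\nabla V_2(\theta)-a\theta|$ is $1$-Lipschitz, and its median is $O(\sqrt L)$ by \eqref{eq:tube}. Since $\nabla H(\theta)=\nabla V_2(\theta)-a\theta+a(R-\rb)e$, (F1) shows that $(\E|\nabla H(\theta)|^m)^{1/m}\le C\sqrt m$ for all $m\ge L$.

Consider the path $y(u)=\theta\cos u-\sigma^{-1}z_j\sin u$ for $u\in[0,u_0]$, which ends at $(\theta-z_j)\cos u_0$. For each $u$, the vectors $y(u)$ and $y'(u)$ are independent and standard normal. Integrating $\nabla H(y(u))\cdot y'(u)$ and using Minkowski's inequality and $u_0\le\sigma$,
\[
\big(\E|H(y(u_0))-H(\theta)|^m\big)^{1/m}\le C\sigma m.
\]
After enlarging $C$, this difference exceeds $C\sigma m$ with probability at most $\exp(-m)$. We apply this once with $m=2\log n$ and a union bound, and once with $m=10L$. Because $J$ is independent of $(\zeta_1,\dots,\zeta_n)$, the variable $\zeta_J$ has the same law as $\zeta_1$. With \eqref{eq:three}, we obtain
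\begin{equation}\label{eq:zeta}
\max_j|\zeta_j|=\Ot(d^{-1/2})\quad\text{and}\quad|\zeta_J|\le CL^3/\sqrt d\quad\text{w.o.p.}
\end{equation}

Expanding $|\theta-z_j|=((R-\alpha_j)^2+|z_j^\perp|^2)^{1/2}$ and using \eqref{eq:list}, w.o.p.\ and for all $j$,
\begin{align*}
\pb\,(|\theta-z_j|-R)&=-\pb\alpha_j+\frac{\pb\,|z_j^\perp|^2}{2R}+\Ot(1/d)\\
&=-\pb\alpha_j+\half a|z_j^\perp|^2-\gamma(R-\rb)+\Ot(1/d).
\end{align*}
By \eqref{eq:tube}, replacing $\theta$ by $\rb e$ changes $V_1-V_2$ by $O(L^{3/2}/\sqrt d)$ w.o.p. Combining these estimates with \eqref{eq:three}, w.o.p.
\begin{equation}\label{eq:Z}
Z=(V_1-V_2)(\rb e)+\max_j\big(\pb\alpha_j-\half a|z_j^\perp|^2-\zeta_j\big)+\gamma(R-\rb)+O(L^{3/2}/\sqrt d).
\end{equation}

By \eqref{eq:list} and \eqref{eq:zeta}, there is a deterministic $\delta=\Ot(d^{-1/2})$ such that, w.o.p., the maximum is attained at $J$ unless the two largest values of $\alpha_j/\sigma$ are within $\delta$ of each other. Call the latter event $B$. Given that the second largest value is $s$, the largest is a standard normal variable conditioned to exceed $s$. The normal hazard rate at $x$ is at most $|x|+1$, so the conditional probability of $B$ is at most $\delta(|s|+\delta+1)$. Since $\E|s|=O(\sqrt{\log n})$, we have $\Prob(B)=\Ot(d^{-1/2})$.

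Now define
\[
U\triangleq(V_1-V_2)(\rb e)+\pb\alpha_J-\half a|z_J^\perp|^2.
\]
This variable depends only on $(e,z_1,\dots,z_n)$, so it is \emph{independent of $R$}. By \eqref{eq:list}, \eqref{eq:zeta}, and \eqref{eq:Z},
\begin{equation}\label{eq:approx}
|Z-U-\gamma(R-\rb)|\le CL^3/\sqrt d+\Ot(d^{-1/2})\one_B\quad\text{w.o.p.}
\end{equation}
Finally, let $c_0\triangleq\pb\,\E\alpha_J-\half aS$ and $\nu\triangleq L^{-4}$. By (F4), $\pb\alpha_J$ has standard deviation $O(\sqrt{S/\log n})=O(L^{-5})$. Together with \eqref{eq:equal} and \eqref{eq:list}, this gives
\begin{equation}\label{eq:atom}
\Prob(|U-c_0|\le\nu/2)=1-O(1/L).
\end{equation}

\textbf{Step 5: profitable entry.} Draw $c$ uniformly from $[c_0-\nu,c_0+\nu]$, independently of everything else. Given $(z_1,\dots,z_n,c)$, the entrant offers the null contract and the contracts
\begin{align*}
&(x,\ \pb\xi_1-L^2)&&\text{for }x\in K_1,\\
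&(x+z_j,\ \pb\xi_2-L^2+c)&&\text{for }x\in K_2\text{ and }j\le n.
\end{align*}
This menu is compact. The best contract of the first kind gives the loss $V_1(\theta)-L^2$. By \eqref{eq:typical}, \eqref{eq:good3}, and \eqref{eq:Vup}, this is strictly below $M(\theta)$ w.o.p., so the null contract is not optimal. The trader strictly prefers the second kind if $Z>c$ and the first kind if $Z<c$. Equality has probability zero.

We have $\theta\cdot x\le R(\xi_i+\eta)$ on $K_i$, and $\theta\cdot z_j\le R\alpha_J$ for every $j$. Thus, whenever the null contract is not optimal and $Z\ne c$,
\[
\pi(\theta)\ge Y\triangleq a(\rb-R)\big(\xi_1-h\one\{Z>c\}\big)-L^2-aR\eta-|c-aR\alpha_J|.
\]
When the null contract is optimal, $\pi(\theta)\ge\min\{0,Y\}$ almost surely. This event has probability $O(d^{-10})$, and $\E Y^2=\Ot(d)$. Hence $\E\pi\ge\E Y-o(1)$, where expectations include the draw of the menu. Since $a\rb\eta=O(L)$ and $\E|c-aR\alpha_J|=O(S)$,
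\begin{equation}\label{eq:entrant}
\E\pi\ge ah\,\E\big[(R-\rb)\varphi(Z)\big]-O(L^4),\qquad\varphi(x)\triangleq\Prob(c<x).
\end{equation}

The function $\varphi$ has slope $1/(2\nu)$ on $[c_0-\nu,c_0+\nu]$ and is constant on either side. Independence gives $\E[(R-\rb)\varphi(U)]=0$. The product $(R-\rb)\big(\varphi(U+\gamma(R-\rb))-\varphi(U)\big)$ is always nonnegative. It equals $\gamma(R-\rb)^2/(2\nu)$ when $|U-c_0|\le\nu/2$ and $|R-\rb|\le1$, because $\gamma\le\nu/2$. By \eqref{eq:atom}, there is $c_1>0$, depending only on $a$, such that
\[
\E\big[(R-\rb)\,\varphi(U+\gamma(R-\rb))\big]\ge c_1L^8/\sqrt d.
\]
By \eqref{eq:approx}, replacing the argument of $\varphi$ with $Z$ changes this expectation by at most
\[
\frac{C\sqrt L}{\nu}\Big(\frac{L^3}{\sqrt d}+\Ot(d^{-1/2})\,\Prob(B)\Big)+O(d^{-5})=O(L^{15/2}/\sqrt d).
\]
Substituting $h=\sqrt d/L^3$ into \eqref{eq:entrant},
\[
\E\pi\ge ac_1L^5-O(L^{9/2}).
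\]
All constants depend only on $a$, so the right side is strictly positive for $d\ge d_0(a)$. Some realization of $(z_1,\dots,z_n,c)$ therefore yields a deterministic menu with strictly positive profit. This contradicts entry-proofness.\hfill$\square$

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Armstrong, M.} (1996): ``Multiproduct Nonlinear Pricing,'' \emph{Econometrica}, 64, 51--75.

\textsc{Attar, A., T. Mariotti, and F. Salani\'e} (2019): ``On Competitive Nonlinear Pricing,'' \emph{Theoretical Economics}, 14, 297--343.

\textsc{Attar, A., T. Mariotti, and F. Salani\'e} (2020): ``The Social Costs of Side Trading,'' \emph{Economic Journal}, 130, 1608--1622.

\textsc{Attar, A., T. Mariotti, and F. Salani\'e} (2021): ``Entry-Proofness and Discriminatory Pricing under Adverse Selection,'' \emph{American Economic Review}, 111, 2623--2659.

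\textsc{Attar, A., T. Mariotti, and F. Salani\'e} (2022): ``Competitive Nonlinear Pricing under Adverse Selection,'' TSE Working Paper 1201.

\textsc{Back, K. and S. Baruch} (2013): ``Strategic Liquidity Provision in Limit Order Markets,'' \emph{Econometrica}, 81, 363--392.

\textsc{Bergemann, D., A. Bonatti, and A. Smolin} (2025): ``Menu Pricing of Large Language Models,'' arXiv:2502.07736.

\textsc{Biais, B., D. Martimort, and J.-C. Rochet} (2000): ``Competing Mechanisms in a Common Value Environment,'' \emph{Econometrica}, 68, 799--837.

\textsc{\c{C}etin, U. and M. Lin} (2026): ``A Limit Order Market with Uncertain Informed Trading Participation,'' arXiv:2607.04221.

\textsc{Chatterjee, S.} (2014): \emph{Superconcentration and Related Topics}, Springer.

\textsc{Curry, M. J., Z. Fan, and D. C. Parkes} (2024): ``Optimal Automated Market Makers: Differentiable Economics and Strong Duality,'' arXiv:2402.09129.

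\textsc{Glosten, L. R.} (1994): ``Is the Electronic Open Limit Order Book Inevitable?'' \emph{Journal of Finance}, 49, 1127--1161.

\textsc{Hellwig, M. F.} (1988): ``A Note on the Specification of Interfirm Communication in Insurance Markets with Adverse Selection,'' \emph{Journal of Economic Theory}, 46, 154--163.

\textsc{Jaynes, G. D.} (1978): ``Equilibria in Monopolistically Competitive Insurance Markets,'' \emph{Journal of Economic Theory}, 19, 394--422.

\textsc{Ledoux, M.} (2001): \emph{The Concentration of Measure Phenomenon}, American Mathematical Society.

\textsc{Moreau, J.-J.} (1965): ``Proximit\'e et dualit\'e dans un espace hilbertien,'' \emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 93, 273--299.

\textsc{Pisier, G.} (1986): ``Probabilistic Methods in the Geometry of Banach Spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206, Springer, 167--241.

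\textsc{Rothschild, M. and J. Stiglitz} (1976): ``Equilibrium in Competitive Insurance Markets: An Essay on the Economics of Imperfect Information,'' \emph{Quarterly Journal of Economics}, 90, 629--649.

\textsc{Shannon, C. E.} (1959): ``Coding Theorems for a Discrete Source with a Fidelity Criterion,'' \emph{IRE National Convention Record}, Part 4, 142--163.

\textsc{Yang, F.} (2025): ``Costly Multidimensional Screening,'' arXiv:2109.00487.

\endgroup
\end{document}
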